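\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\title{Lifting from finite fields and semialgebraic Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{semialgebraic of complexity $t$} if its vertices are points in a real space of dimension at most $t$, and adjacency is decided by the signs of at most $t$ polynomials of degree at most $t$. Let $R_t(s,k)$ be the Ramsey number restricted to such graphs. For fixed $s$, the Erd\H{o}s--Szekeres bound gives $R_t(s,k)\leq k^{s-1}$, while a construction of Suk and Tomon gives $R_t(3,k)=\Omega(k^{4/3})$. We prove that for every $s\geq 3$ and $\varepsilon>0$ there is a $t$ such that $R_t(s,k)\geq k^{s-1-\varepsilon}$ for all large $k$. Hence, $s-1$ is the smallest exponent valid for all classes of semialgebraic graphs of bounded complexity.

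This follows from a general lifting theorem: an algebraic graph over a large prime field has a real semialgebraic spanning subgraph with almost the same independence number. As a by-product, we determine the exponent of the maximum number of incidences between $n$ points and $n$ hyperplanes in $\mathbb{R}^d$ whose incidence graph has no four-cycle.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{semialgebraic of complexity $t$} if its vertices can be identified with distinct points of $\mathbb{R}^d$ for some $d\leq t$, and there are at most $t$ real polynomials in $2d$ variables, each of degree at most $t$, whose signs at $(\mathbf{x},\mathbf{y})$ determine whether the vertices $\mathbf{x}\neq\mathbf{y}$ are adjacent. Intersection graphs of segments or balls, incidence graphs and unit distance graphs are all of this form. The Ramsey theory of these graphs was initiated by Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{APPRS}. They showed that a semialgebraic graph of complexity $t$ on $n$ vertices has a clique or an independent set of size $n^{\Omega_t(1)}$, whereas an arbitrary graph only guarantees one of logarithmic size. It has since been found that many extremal problems have much better answers for semialgebraic graphs and hypergraphs than in general, see e.g.\ \cite{CFPSS,FPSSZ}.

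\subsection{Off-diagonal Ramsey numbers}

The Ramsey number $R(s,k)$ is the least $n$ such that every graph with at least $n$ vertices has a clique of size $s$ or an independent set of size $k$. We write $R_t(s,k)$ for the same quantity when only semialgebraic graphs of complexity $t$ are allowed, and we regard $s$ and $t$ as fixed. By the theorem of Erd\H{o}s and Szekeres \cite{ES},
\begin{equation}\label{eq:ES}
R_t(s,k)\leq R(s,k)\leq k^{s-1}.
\end{equation}
For arbitrary graphs, the exponent $s-1$ is correct. This is due to Erd\H{o}s \cite{E61} for $s=3$, to Mattheus and Verstraete \cite{MV} for $s=4$, and to Brada\v{c} \cite{B26} for all $s$.

Geometric graphs tend to be far from this bound. For example, Tomon \cite{T23} proved that if the defining polynomials are linear, then the Ramsey number is at most $O_{s,t}(k)\cdot(\log k)^{O_t(1)}$. Near-linear growth does not hold for all semialgebraic graphs: Suk and Tomon \cite{SukT} used point-line incidences to construct triangle-free examples with $n$ vertices and independence number $O(n^{3/4})$. Thus $R_t(3,k)=\Omega(k^{4/3})$ for some $t$, which is the best earlier lower bound that we know of. This leaves the problem of how large the exponent of $R_t(s,k)$ can be. In particular, is $R_t(3,k)=O_t(k^{c})$ for some absolute constant $c<2$? Is $R_t(s,k)=O_{s,t}(k^c)$ for some $c$ independent of $s$ and $t$? We solve the problem for every $s$, and the answer to both questions is negative.

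\begin{theorem}\label{thm:ramsey}
For every integer $s\geq 3$ and every $0<\varepsilon<1$, there is a positive integer $t=O_s(\varepsilon^{-3})$ such that
$$R_t(s,k)\geq k^{s-1-\varepsilon}$$
for all sufficiently large $k$. Moreover, the graphs giving this bound are defined by polynomials of degree at most two.
\end{theorem}

Together with (\ref{eq:ES}), this gives
$$\sup_{t}\ \limsup_{k\to\infty}\frac{\log R_t(s,k)}{\log k}=s-1.$$
By Tomon's theorem, degree two cannot be lowered to degree one. The complexity in Theorem~\ref{thm:ramsey} depends on $\varepsilon$, and we do not decide whether the supremum is attained by a single $t=t(s)$.

\subsection{Lifting from finite fields}

Our starting point is an idea from the work of Sudakov and Tomon \cite{ST} on evasive sets. To build extremal configurations in $\mathbb{R}^d$, they solve the problem over $\mathbb{F}_p$ and pass to integer representatives. When these are too large, they first multiply by a nonzero scalar, found by Dirichlet's pigeonhole argument, which does not affect the linear equations satisfied modulo $p$.

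Such a lift creates no new solutions of an equation, but it may destroy nearly all the old ones. This is harmless for evasive sets. For Ramsey graphs it is the main difficulty, because an edge has to survive in \emph{every} large set of vertices. We show that this can be arranged for any graph of bounded algebraic complexity.

Let $p$ be a prime and $D$ a positive integer. Call a graph on the vertex set $[n]=\{1,\dots,n\}$ \emph{$(p,D)$-algebraic} if there are matrices $F_1,\dots,F_D\in\mathbb{F}_p^{n\times n}$, each of rank at most $D$, such that for $u<v$, the set $\{i: F_i(u,v)=0\}$ determines whether $uv$ is an edge. Expanding into monomials shows that this covers every graph whose vertices lie in a space of bounded dimension over $\mathbb{F}_p$, and whose edges are given by the zero patterns of boundedly many polynomials of bounded degree. As usual, $\alpha(G)$ is the independence number of $G$.

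\begin{theorem}\label{thm:lift}
For every positive integer $D$ and every $0<\varepsilon<1$, there is a positive integer $t=O_D(\varepsilon^{-3})$ with the following property. If $p$ is a sufficiently large prime and $G$ is a $(p,D)$-algebraic graph with at most $p^D$ vertices, then $G$ has a spanning subgraph $G'$ which is semialgebraic of complexity $t$, is defined by polynomials of degree at most two, and satisfies
$$\alpha(G')\leq p^{\varepsilon}\alpha(G).$$
\end{theorem}

Every subgraph forbidden in $G$ is also absent from $G'$. Therefore, Theorem \ref{thm:ramsey} follows by applying Theorem \ref{thm:lift} to the graphs of Brada\v{c}.

The main new ingredient is that the Dirichlet multiplier belongs to a \emph{pair} of vertices. Each vertex gets a random label, and the multiplier is read off from the difference of the two labels. By the pigeonhole principle, every dense set of labels contains a difference that works for a given pair. We turn this into a bound on the independence number using dependent random choice (see \cite{FS}), the counting method of Kleitman and Winston \cite{KW}, and the idea of Alon and R\"odl \cite{AR} of superimposing several random graphs.

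\subsection{Graphs without four-cycles}

The first step of our lifting is useful on its own. Fox, Pach, Sheffer, Suk and Zahl \cite{FPSSZ} proved that if the incidence graph of $n$ points and $n$ hyperplanes in $\mathbb{R}^d$ is $K_{2,c}$-free, then it has $O_{c,d,\varepsilon}(n^{\frac{3d-2}{2d-1}+\varepsilon})$ edges for every $\varepsilon>0$. Brass and Knauer \cite{BK} attained the exponent $7/5$ in $\mathbb{R}^3$. For $d\geq 4$, Sheffer \cite{S16} matched the corresponding bound for certain unequal numbers of points and hypersurfaces, up to an $\varepsilon$ in the exponent and with $c$ depending on $\varepsilon$. These results forbid complete bipartite graphs larger than $K_{2,2}$. We show that the exponent is already attained when $c=2$.

\begin{theorem}\label{thm:C4}
For every $d\geq 2$ and every sufficiently large $n$, there are at most $n$ points and at most $n$ hyperplanes in $\mathbb{R}^d$ whose incidence graph has no four-cycle and has $\Omega_d(n^{\frac{3d-2}{2d-1}})$ edges.
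\end{theorem}

\medskip

Section \ref{sect:lift} describes the lifting, and Section \ref{sect:random} uses it to prove Theorem \ref{thm:lift}. Theorem \ref{thm:ramsey} is deduced in Section \ref{sect:ramsey}, and Section \ref{sect:C4} contains the proof of Theorem \ref{thm:C4}. All logarithms are natural.

\section{Lifting to the integers}\label{sect:lift}

This section introduces the semialgebraic subgraphs from which $G'$ is assembled. Here and in the next section, $D$ and $\varepsilon$ are fixed, and $p$ is sufficiently large in terms of them. The graph $G$ is $(p,D)$-algebraic with vertex set $[n]$ and matrices $F_1,\dots,F_D$, where $n\leq p^D$. Set
$$L=\left\lceil\frac{6D+6}{\varepsilon}\right\rceil\qquad\mbox{and}\qquad M=\lceil p^{1/L}\rceil.$$
Then $M$ tends to infinity with $p$, and we have
\begin{equation}\label{eq:parameters}
DL\leq M\leq p,\qquad n\leq M^{DL},\qquad M^{6D+5}\leq p^{\varepsilon}.
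\end{equation}

First, we replace each $F_i$ by an integer matrix of bounded real rank, whose entries are only slightly larger than $p$. The digit expansion used for this is a standard device in lattice-based cryptography, see e.g.\ \cite{BGV}.

\begin{lemma}\label{lemma:digits}
For $i\in[D]$ and $v\in [n]$, there are vectors $\mathbf{x}_{i,v},\mathbf{y}_{i,v}\in\mathbb{Z}^{DL}$ such that the integers $f_i(u,v)=\langle \mathbf{x}_{i,u},\mathbf{y}_{i,v}\rangle$ satisfy
$$f_i(u,v)\equiv F_i(u,v)\pmod p\qquad\mbox{and}\qquad 0\leq f_i(u,v)\leq M^2p.$$
\end{lemma}

\begin{proof}
Fix $i$. As $F_i$ has rank at most $D$, we can write $F_i(u,v)\equiv\sum_{j=1}^D g_j(u)h_j(v)\pmod p$, where $g_j(u),h_j(v)\in\{0,\dots,p-1\}$. Since $p\leq M^L$, there are digits $g_{j,\ell}(u)\in\{0,\dots,M-1\}$ with $g_j(u)=\sum_{\ell=0}^{L-1}g_{j,\ell}(u)M^{\ell}$. Index the coordinates by the pairs $(j,\ell)$. Let $\mathbf{x}_{i,u}(j,\ell)=g_{j,\ell}(u)$, and let $\mathbf{y}_{i,v}(j,\ell)$ be the least nonnegative residue of $M^{\ell}h_j(v)$ modulo $p$. The congruence follows, and $0\leq f_i(u,v)\leq DLMp\leq M^2p$.
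\end{proof}

Let $\Lambda=[M]\times[M^3]^D$, so that $|\Lambda|=M^{3D+1}$. We call the elements $\xi=(\xi_0,\xi_1,\dots,\xi_D)$ of $\Lambda$ \emph{labels}. Given vertices $u<v$, labels $\xi,\eta$, and $i\in[D]$, define the integer
$$\Delta_i=\Delta_i(u,v,\xi,\eta)=(\xi_0-\eta_0)f_i(u,v)-p(\xi_i-\eta_i).$$
Say that $(\xi,\eta)$ \emph{decodes} $(u,v)$ if $\xi_0\neq\eta_0$ and $|\Delta_i|<p$ for every $i\in[D]$. For a decoded pair, equations modulo $p$ become equations over the reals.

\begin{claim}\label{claim:sound}
If $(\xi,\eta)$ decodes $(u,v)$, then for each $i\in [D]$, we have $F_i(u,v)=0$ if and only if $\Delta_i=0$.
\end{claim}

\begin{proof}
We have $\Delta_i\equiv(\xi_0-\eta_0)F_i(u,v)\pmod p$ and $0<|\xi_0-\eta_0|<p$. Hence, $F_i(u,v)=0$ exactly when $p$ divides $\Delta_i$. As $|\Delta_i|<p$, this is equivalent to $\Delta_i=0$.
\end{proof}

The next lemma is our version of Dirichlet's argument.

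\begin{lemma}\label{lemma:dirichlet}
Let $u<v$ be vertices, and let $A\subset\Lambda$ satisfy $|A|>2^D|\Lambda|/M$. Then there are $\xi,\eta\in A$ such that $(\xi,\eta)$ decodes $(u,v)$.
\end{lemma}

\begin{proof}
Map each $\xi\in A$ to the vector in $\mathbb{Z}^D$ whose $i$-th coordinate is $\lfloor \xi_i-\xi_0f_i(u,v)/p\rfloor$. Since $0\leq \xi_0f_i(u,v)/p\leq M^3$, each coordinate lies between $1-M^3$ and $M^3$. Thus, there are at most $(2M^3)^D=2^D|\Lambda|/M$ images, and two distinct labels $\xi,\eta\in A$ have the same one. This gives $|\Delta_i|<p$ for every $i\in [D]$. If $\xi_0=\eta_0$, these inequalities force $\xi_i=\eta_i$ for every $i$, contradicting $\xi\neq\eta$.
\end{proof}

A \emph{labelling} is a function $\varphi:[n]\to\Lambda$. Let $G_\varphi$ be the spanning subgraph of $G$ formed by the edges $uv$, $u<v$, for which $(\varphi(u),\varphi(v))$ decodes $(u,v)$.

\begin{lemma}\label{lemma:semialg}
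For any labellings $\varphi_1,\dots,\varphi_T$, the graph $G_{\varphi_1}\cup\dots\cup G_{\varphi_T}$ is semialgebraic of complexity $O_D(TL)$, and it is defined by polynomials of degree at most two.
\end{lemma}

\begin{proof}
Represent $v\in[n]$ by the point whose coordinates list the number $v$ and the vectors
$$\mathbf{x}_{i,v},\quad \mathbf{y}_{i,v},\quad \varphi_j(v),\quad \varphi_j(v)_0\,\mathbf{x}_{i,v},\quad \varphi_j(v)_0\,\mathbf{y}_{i,v}\qquad (i\in[D],\ j\in[T]).$$
These are distinct points in a space of dimension $O_D(TL)$. With $\xi=\varphi_j(u)$ and $\eta=\varphi_j(v)$, the expression
$$\Delta_i(u,v,\xi,\eta)=\langle \xi_0\mathbf{x}_{i,u},\mathbf{y}_{i,v}\rangle-\langle\mathbf{x}_{i,u},\eta_0\mathbf{y}_{i,v}\rangle-p(\xi_i-\eta_i)$$
is a polynomial of degree at most two in the coordinates of the points representing $u$ and $v$. Take the polynomial $u-v$ and, for all $i$ and $j$, the polynomials $\xi_0-\eta_0$, $\Delta_i$, $\Delta_i-p$ and $\Delta_i+p$. Take also the polynomials obtained from these by exchanging the two points. This is $O_D(T)$ polynomials in total.

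Their signs tell us which vertex is the smaller one, and which of the $T$ labellings decode the pair. If none does, the pair is not an edge of the union. If one does, then by Claim \ref{claim:sound} the signs also give the set $\{i:F_i(u,v)=0\}$. This determines whether the pair is an edge of $G$, and hence whether it is an edge of the union.
\end{proof}

\section{Random labellings}\label{sect:random}

We now prove Theorem \ref{thm:lift} by choosing the labellings at random. We use the following form of the Kleitman--Winston lemma, which is Lemma 3.1 of Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS}.

\begin{lemma}[\cite{KW,KLRS}]\label{lemma:KW}
Let $H$ be a graph on $N$ vertices, let $0\leq\beta\leq 1$, and let $q,R$ be positive integers with $R\geq e^{-\beta q}N$. Suppose that every set $X$ of at least $R$ vertices spans at least $\beta\binom{|X|}{2}$ edges. Then for every $k\geq q$, the number of independent sets of size $k$ in $H$ is at most $\binom{N}{q}\binom{R}{k-q}$.
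\end{lemma}

Write $\alpha=\alpha(G)$, and set
$$k=\alpha M^{6D+5},\qquad r=3DL,\qquad \theta=M^{-1/r}.$$
By (\ref{eq:parameters}), we have $k\leq p^{\varepsilon}\alpha$. If $k>n$, the edgeless spanning subgraph satisfies the theorem. So we assume that $k\leq n$, and in particular $k\leq M^{DL}$.

Fix a set $U\subset[n]$ of size $k$. Let $H$ be the graph on $U\times\Lambda$ in which $(u,\xi)$ and $(v,\eta)$ with $u<v$ are adjacent if $uv\in E(G)$ and $(\xi,\eta)$ decodes $(u,v)$. There are no other edges.

\begin{claim}\label{claim:supersat}
Every set $X\subset U\times\Lambda$ with $|X|\geq\theta k|\Lambda|$ spans at least $k^2/(16M^2\alpha)$ edges of $H$.
\end{claim}

\begin{proof}
For $u\in U$, let $X_u=\{\xi\in\Lambda:(u,\xi)\in X\}$. Call a pair of distinct vertices $u,v\in U$ \emph{bad} if $|X_u\cap X_v|\leq 2^D|\Lambda|/M$. Choose $r$ labels independently and uniformly at random, and let $U'$ be the set of $u\in U$ such that $X_u$ contains all of them. By convexity,
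$$\mathbb{E}|U'|=\sum_{u\in U}\left(\frac{|X_u|}{|\Lambda|}\right)^r\geq k\theta^r=\frac{k}{M}.$$
The expected number of bad pairs in $U'$ is at most
$$k^2\left(\frac{2^D}{M}\right)^r\leq 2^{Dr}M^{-DL}\leq 1.$$
Hence, for some choice of the labels, deleting one vertex from each bad pair in $U'$ leaves a set $U''$ which has no bad pair and has size $m\geq k/M-1\geq k/(2M)$. Note that $m\geq 2\alpha$.

By Tur\'an's theorem, the average degree of $G[U'']$ is at least $m/\alpha-1\geq m/(2\alpha)$. So $G[U'']$ has at least $m^2/(4\alpha)\geq k^2/(16M^2\alpha)$ edges. For each such edge $uv$ with $u<v$, Lemma \ref{lemma:dirichlet} applied to $X_u\cap X_v$ gives labels $\xi\in X_u$ and $\eta\in X_v$ such that $(\xi,\eta)$ decodes $(u,v)$. Then $(u,\xi)$ and $(v,\eta)$ form an edge of $H[X]$. Distinct edges of $G[U'']$ yield distinct edges of $H[X]$, which proves the claim.
\end{proof}

\begin{claim}\label{claim:probability}
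If $\varphi$ is a uniformly random labelling, then $U$ is independent in $G_\varphi$ with probability at most $(15\theta)^k$.
\end{claim}

\begin{proof}
We apply Lemma \ref{lemma:KW} to $H$ with
$$N=k|\Lambda|,\qquad R=\lceil\theta N\rceil,\qquad \beta=\frac{1}{8\alpha M^2|\Lambda|^2}=\frac{1}{8\alpha M^{6D+4}},\qquad q=\left\lceil\frac{\log M}{\beta}\right\rceil.$$
We have $e^{-\beta q}\leq 1/M\leq\theta$. Also, $\beta\binom{|X|}{2}\leq\beta N^2/2=k^2/(16M^2\alpha)$ for every $X\subset V(H)$, so Claim~\ref{claim:supersat} supplies the required edges. Since $\log N=O_{D,L}(\log M)$,
$$q\log N=O_{D,L}\big(\alpha M^{6D+4}(\log M)^2\big).$$
For large $M$, this is at most $k$. Thus $q\leq k$ and $\binom{N}{q}\leq e^k$. Furthermore, $1\leq R/k\leq 2\theta|\Lambda|$, and so
$$\binom{R}{k-q}\leq\left(\frac{R}{k}\right)^{k-q}\frac{k^{k-q}}{(k-q)!}\leq(2\theta|\Lambda|)^ke^k.$$
It follows that $H$ has at most $(2e^2\theta|\Lambda|)^k\leq(15\theta|\Lambda|)^k$ independent sets of size $k$.

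If $U$ is independent in $G_\varphi$, then $\{(u,\varphi(u)):u\in U\}$ is one of these sets, and it determines the restriction of $\varphi$ to $U$. As there are $|\Lambda|^k$ equally likely restrictions, the claim follows.
\end{proof}

One labelling saves only a small power of $M$ for each vertex of $U$. A bounded number of independent labellings, however, saves enough for a union bound over all sets $U$.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $T=2DLr=6D^2L^2$. Choose labellings $\varphi_1,\dots,\varphi_T$ independently and uniformly at random, and let $G'=G_{\varphi_1}\cup\dots\cup G_{\varphi_T}$. A set is independent in $G'$ exactly when it is independent in each $G_{\varphi_j}$. By Claim \ref{claim:probability}, the expected number of independent sets of size $k$ in $G'$ is at most
$$n^k(15\theta)^{kT}\leq\left(M^{DL}\cdot 15^T\cdot M^{-2DL}\right)^k<1.$$
Here we used that $T$ does not depend on $p$. Hence, some choice of the labellings gives $\alpha(G')<k\leq p^{\varepsilon}\alpha(G)$. By Lemma \ref{lemma:semialg}, the graph $G'$ is semialgebraic of complexity $O_D(TL)=O_D(\varepsilon^{-3})$, with defining polynomials of degree at most two.
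\end{proof}

\section{Ramsey graphs}\label{sect:ramsey}

To deduce Theorem \ref{thm:ramsey}, we need Ramsey graphs that are algebraic. The construction below and the counting argument for it are taken from Brada\v{c} \cite{B26}. For $s=3$, the use of ordered point-line flags goes back to Codenotti, Pudl\'ak and Resta \cite{CPR}. Since we rely on the form of the graph, and not just on the resulting Ramsey bound, we include a proof. We make no attempt to optimize the logarithmic factor.

\begin{theorem}[\cite{B26}]\label{thm:bradac}
Let $s\geq 3$, and let $p$ be a sufficiently large prime. There is a $K_s$-free $(p,s)$-algebraic graph $G$ on $p^{s-1}$ vertices with $\alpha(G)\leq p(\log p)^3$.
\end{theorem}

Let $\Pi$ contain one nonzero vector from each one-dimensional subspace of $\mathbb{F}_p^s$, and write $a\perp b$ if $\langle a,b\rangle=0$. A subspace of dimension $j$ contains $(p^j-1)/(p-1)\leq 2p^{j-1}$ elements of $\Pi$. Each element of $\Pi$ is orthogonal to exactly $\delta|\Pi|$ elements of $\Pi$, where
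$$\frac{1}{2p}\leq\delta=\frac{p^{s-1}-1}{p^s-1}\leq\frac{1}{p}.$$
Any two distinct elements have $(p^{s-2}-1)/(p-1)\leq\delta^2|\Pi|$ common orthogonal elements. For $Z\subset\Pi$, let $d_Z(a)$ be the number of $y\in Z$ with $a\perp y$. Expanding the square, we get
\begin{equation}\label{eq:variance}
\sum_{a\in\Pi}\big(d_Z(a)-\delta|Z|\big)^2\leq\delta|\Pi||Z|\leq 2p^{s-2}|Z|.
\end{equation}

A \emph{flag} is a pair $(a,b)\in\Pi^2$ with $a\perp b$. There are at least $p^{2s-3}$ flags. A sequence of flags $(a_1,b_1),\dots,(a_m,b_m)$, possibly with repetitions, defines a graph on $[m]$ in which $u<v$ are adjacent if
\begin{equation}\label{eq:edge}
a_u\perp b_v\qquad\mbox{and}\qquad a_v\not\perp b_u.
\end{equation}
Call the sequence \emph{independent} if this graph has no edges.

\begin{claim}\label{claim:clique}
The graph defined by any sequence of flags is $(p,s)$-algebraic and $K_s$-free.
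\end{claim}

\begin{proof}
The two matrices with entries $\langle a_u,b_v\rangle$ and $\langle a_v,b_u\rangle$ have rank at most $s$. Taking the remaining $s-2$ matrices to be zero, we see that the graph is $(p,s)$-algebraic.

Suppose that $(a_1,b_1),\dots,(a_s,b_s)$, in this order, are the flags of a clique. For $j<s$, the vector $b_j$ is orthogonal to $a_1,\dots,a_j$ but not to $a_{j+1}$. Therefore, $a_1,\dots,a_s$ form a basis of $\mathbb{F}_p^s$. But the nonzero vector $b_s$ is orthogonal to all of them, a contradiction.
\end{proof}

\begin{claim}\label{claim:count}
Let $m=\lceil p(\log p)^3\rceil$. There are at most $(288sp^{s-1})^m$ independent sequences of length $m$.
\end{claim}

\begin{proof}
We build the sequence one flag at a time. Given the flags $(a_i,b_i)$ chosen so far, define
$$W(y)=\operatorname{span}\{b_i:a_i\perp y\},\qquad Z_j=\{y\in\Pi:\dim W(y)=j\},\qquad Y_j=Z_0\cup\dots\cup Z_j.$$
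By (\ref{eq:edge}), a flag $(a,b)$ can be appended exactly when $a$ is orthogonal to $W(b)$. In that case, $b\in Z_j$ for some $j\leq s-1$. For each $j$, fix an index $\ell=\ell(j)\leq j$ maximizing $|Z_\ell|$, and write $Z=Z_\ell$. Call an appendable flag $(a,b)$ with $b\in Z_j$ \emph{exceptional} if at least one of the following holds.
\begin{itemize}
\item[(i)] $d_Z(a)\leq\delta|Z|/2$.
\item[(ii)] $b\in W(y)$ for at least $\delta|Z|/4$ elements $y\in Z$.
\end{itemize}

We count the exceptional flags for a fixed $j$ with $Z_j\neq\emptyset$. Let $A$ be the set of $a\in \Pi$ satisfying (i). By (\ref{eq:variance}), we have $|A||Z_j|\leq|A||Z|\leq 8p^{s-2}/\delta^2\leq 32p^s$. Applying (\ref{eq:variance}) to $Z_j$ together with the Cauchy--Schwarz inequality, we find that the number of flags of type (i) is at most
$$\sum_{a\in A}d_{Z_j}(a)\leq\delta|A||Z_j|+\sqrt{2p^{s-2}|A||Z_j|}\leq 40p^{s-1}.$$
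For $y\in Z$, the space $W(y)$ contains at most $2p^{\ell-1}$ elements of $\Pi$. Hence, at most $8p^{\ell-1}/\delta\leq 16p^j$ vectors $b\in Z_j$ satisfy (ii). Each admits at most $2p^{s-j-1}$ choices of $a$, so there are at most $32p^{s-1}$ flags of type (ii). Summing over $j$, at most $72sp^{s-1}$ flags are exceptional at any step.

Now suppose that the appended flag $(a,b)$ is not exceptional. Then more than $\delta|Z|/4$ elements $y\in Z$ satisfy both $a\perp y$ and $b\notin W(y)$. For each of them, the dimension of $W(y)$ increases, so $y$ leaves $Y_\ell$. As $|Y_\ell|\leq s|Z|$, the nonempty set $Y_\ell$ loses at least a $1/(8sp)$ fraction of its elements. The sets $Y_0,\dots,Y_{s-1}$ never grow. Hence, the number of steps that are not exceptional is at most $h=s(1+8sp\log|\Pi|)=O_s(p\log p)$.

Choosing first which steps are exceptional, we conclude that the number of independent sequences of length $m$ is at most $2^m|\Pi|^{2h}(72sp^{s-1})^m$. Finally, $|\Pi|^{2h}=\exp(O_s(p(\log p)^2))\leq 2^m$.
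\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bradac}]
Let $G$ be the graph defined by $n=p^{s-1}$ flags chosen independently and uniformly at random. By Claim \ref{claim:clique}, it is $(p,s)$-algebraic and $K_s$-free. By Claim \ref{claim:count}, the expected number of independent sets of size $m=\lceil p(\log p)^3\rceil$ is at most
$$\binom{n}{m}\left(\frac{288sp^{s-1}}{p^{2s-3}}\right)^m\leq\left(\frac{288esp}{m}\right)^m<1.$$
So for some choice of the flags, $\alpha(G)\leq m-1\leq p(\log p)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Let $\gamma=\varepsilon/(2s)$, and let $t=O_s(\varepsilon^{-3})$ be given by Theorem \ref{thm:lift} with $D=s$ and with $\gamma$ in place of $\varepsilon$. For large $k$, Bertrand's postulate provides a prime $p$ with
$$\tfrac12k^{1/(1+2\gamma)}\leq p\leq k^{1/(1+2\gamma)}.$$
Let $G$ be the graph from Theorem \ref{thm:bradac}, and let $G'$ be its spanning subgraph from Theorem \ref{thm:lift}. Then $G'$ is $K_s$-free and semialgebraic of complexity $t$, with defining polynomials of degree at most two. Moreover,
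$$\alpha(G')\leq p^{1+\gamma}(\log p)^3<p^{1+2\gamma}\leq k.$$
Therefore,
$$R_t(s,k)>p^{s-1}\geq 2^{-s}k^{(s-1)(1-2\gamma)}=2^{-s}k^{s-1-\varepsilon+\varepsilon/s}\geq k^{s-1-\varepsilon}$$
for all sufficiently large $k$.
\end{proof}

\section{Four-cycles}\label{sect:C4}

For Theorem \ref{thm:C4}, we apply the digit expansion of Lemma \ref{lemma:digits} to the lines of the plane $\mathbb{F}_p^2$.

\begin{proof}[Proof of Theorem \ref{thm:C4}]
Let $p$ be a prime and $M=\lfloor p^{1/(d-1)}\rfloor$. Take the integer points $(x_0,\dots,x_{d-2},z)$ with $0\leq x_j<M$ and $0\leq z<dMp$. For $y\in\mathbb{F}_p$, let $y_j$ be the least nonnegative residue of $M^jy$ modulo $p$. Take the hyperplanes
$$z=\sum_{j=0}^{d-2}y_jx_j+b,\qquad\mbox{where } y\in\mathbb{F}_p\mbox{ and } b\in\{0,\dots,Mp-1\}.$$
There are $dM^dp\leq dMp^2$ points and $Mp^2$ distinct hyperplanes. Each hyperplane contains $M^{d-1}$ of the points, so the number of incidences is $M^dp^2=\Omega_d(p^{\frac{3d-2}{d-1}})$.

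Suppose that two distinct points $(\mathbf{x},z)$ and $(\mathbf{x}',z')$ lie on the hyperplane given by $y$ and $b$. Then $\mathbf{x}\neq\mathbf{x}'$, so $X=\sum_jx_jM^j$ and $X'=\sum_jx_j'M^j$ are distinct elements of $\{0,\dots,p-1\}$. The congruence $z-z'\equiv y(X-X')\pmod p$ determines $y$, and then either point determines $b$. Thus, the incidence graph has no four-cycle. By Bertrand's postulate, we can choose $p=\Theta_d(n^{\frac{d-1}{2d-1}})$ with $dMp^2\leq n$, which gives the stated bound.
\end{proof}

\end{document}
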